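# Sharp Complexity Thresholds for Local Distances to Single-Peakedness

Claude

*Autonomous unpublished manuscript*

## Abstract

An election is close to single-peaked in a local sense if a few changes to every vote make it single-peaked. Erdélyi, Lackner, and Pfandler proved that recognizing such elections is NP-complete when the number $k$ of changes per vote is part of the input. This holds both for deleting candidates and for swapping adjacent candidates.

We determine the complexity for every fixed $k$. Local candidate deletion is NP-complete already for $k=1$. Local swaps is solvable in polynomial time for $k=1$ and NP-complete for every $k\ge 2$. We then determine, up to absolute constant factors, how many changes per vote a polynomial-time algorithm needs when $k$ changes are known to suffice. Unless P = NP, the answer for fixed $k$ is $\Theta(k^2)$ deletions and $\Theta(k^{4/3})$ swaps. In particular, neither distance has a constant-factor approximation.

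## 1. Introduction

Many difficulties of collective decision-making disappear when preferences are single-peaked (Black, 1948). Weak Condorcet winners exist, and a number of NP-hard voting problems become tractable. A suitable axis can be found efficiently whenever there is one (Bartholdi & Trick, 1986; Escoffier, Lang, & Öztürk, 2008).

A single misplaced candidate can destroy this structure, which has led to the study of distances to single-peakedness (Faliszewski, Hemaspaandra, & Hemaspaandra, 2014). Erdélyi, Lackner, and Pfandler (2017) showed that five such distances are NP-hard to compute. Two of them, Local Candidate Deletion (*LCD*) and Local Swaps (*LS*), allow every voter a few mistakes.

The hardness proofs for these two distances start from the closest string problem. That problem is polynomial for every fixed radius and has an approximation scheme (Li, Ma, & Wang, 2002). The proofs therefore say nothing about small distances or constant-factor approximations, and Erdélyi et al. asked for fixed-parameter and approximation algorithms.

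This paper contributes the following results.

- We classify both problems for every fixed $k\ge1$. Deciding $\mathit{LCD}(\mathcal P)\le k$ is always NP-complete. Deciding $\mathit{LS}(\mathcal P)\le k$ is in P for $k=1$ and NP-complete otherwise.
- For every fixed $k\ge1$, it is NP-hard to distinguish $\mathit{LCD}(\mathcal P)\le k$ from $\mathit{LCD}(\mathcal P)\ge 2k^2+k-1$. A polynomial-time algorithm attains $O(k^2)$ deletions per vote, even if $k$ is not fixed.
- For every sufficiently large fixed $k$, it is NP-hard to distinguish $\mathit{LS}(\mathcal P)\le k$ from $\mathit{LS}(\mathcal P)\ge\lfloor (k/5)^{1/3}\rfloor^4$. An algorithm that is polynomial for every fixed $k$ attains $O(k^{4/3})$ swaps per vote. If $k$ is not fixed, we attain $O(k^2)$ in polynomial time.

### 1.1 Related Work

For the other three NP-hard distances of Erdélyi et al., the fixed-$k$ complexity is known. Voter Deletion is fixed-parameter tractable (Bredereck, Chen, & Woeginger, 2016; Elkind & Lackner, 2014). So is Global Swaps, by a recent result of Faliszewski et al. (2026). Additional Axes is polynomial for one additional axis (Yang, 2020) and NP-complete for two or more (Erdélyi et al., 2017). Elkind, Lackner, and Peters (2025) survey the area.

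For the single-crossing domain, local swaps is polynomial for every fixed $k$ (Jaeckle, Peters, & Elkind, 2018). Our results show that the single-peaked domain behaves differently. The jump between one and two swaps resembles the jump between radius one and two for closest string with wildcards (Hermelin & Rozenberg, 2015; Koana, Froese, & Niedermeier, 2020).

Our reductions keep the block structure used by Erdélyi et al. They start from a theorem of Brandts, Wrochna, and Živný (2021), which extends the hardness of $(2+\varepsilon)$-SAT (Austrin, Guruswami, & Håstad, 2017). Guiding votes and 2-SAT encodings were used for incomplete single-peaked profiles by Fitzsimmons and Lackner (2020). Odd cycles as obstructions to the consecutive ones property go back to McConnell (2004).

### 1.2 Organization

Section 2 fixes notation and Section 3 defines the problems. Section 4 translates single-peakedness into parity equations. Section 5 contains the hardness results, followed by the algorithms. Section 6 gives an overview and lists open questions.

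## 2. Preliminaries

An *election* $(C,\mathcal P)$ consists of a set $C$ of $m$ candidates and a list $\mathcal P$ of $n$ *votes*, which are total orders on $C$. For $0\le j\le m$, the *prefix* $T_j(v)$ is the set of the $j$ highest-ranked candidates of vote $v$. An *axis* is a total order on $C$, read from left to right. We write $v[C']$ and $A[C']$ for restrictions to $C'\subseteq C$.

**Definition 2.1.** A vote is *single-peaked with respect to* an axis $A$ if all its prefixes are intervals of $A$. Equivalently, no candidate lying between two others on $A$ is ranked below both.

The empty set counts as an interval. A set $S$ is an *interval of $A$ outside $D$* if $S\setminus D$ is an interval of $A[C\setminus D]$.

A *swap* exchanges two candidates that are adjacent in a vote, and it changes exactly one prefix. The number of swaps needed to turn one vote into another equals the number of pairs that they order differently.

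We write $[d]=\{1,\dots,d\}$, $\oplus$ for addition modulo 2, and $\mathbf 1_S$ for the indicator function of $S$. All constants hidden by asymptotic notation are absolute.

## 3. Nearly Single-Peaked Preferences

**Definition 3.1** (Faliszewski et al., 2014; Erdélyi et al., 2017). Let $\operatorname{del}(v,A)$ be the least size of a set $D$ such that $v[C\setminus D]$ is single-peaked with respect to $A[C\setminus D]$. Let $\operatorname{sw}(v,A)$ be the least number of swaps that make $v$ single-peaked with respect to $A$. Then

$$
\mathit{LCD}(\mathcal P)=\min_A\max_{v\in\mathcal P}\operatorname{del}(v,A),
\qquad
\mathit{LS}(\mathcal P)=\min_A\max_{v\in\mathcal P}\operatorname{sw}(v,A).
$$

For $X\in\{\mathit{LCD},\mathit{LS}\}$ and fixed integers $1\le k<K$, we study the following problem.

> **$(k,K)$-$X$ Single-Peaked Consistency**
>
> **Given:** An election $(C,\mathcal P)$ with $X(\mathcal P)\le k$ or $X(\mathcal P)\ge K$.
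>
> **Question:** Is $X(\mathcal P)\le k$?

For $K=k+1$ every election is a valid input, and we obtain the problem of Erdélyi et al. with $k$ fixed. It belongs to NP, since the axis and the changes form a certificate.

## 4. Basic Results about Single-Peaked Profiles

Fix a total order $g$ on $C$, called the *guide*, and name the candidates $1,\dots,m$ from its top to its bottom. The symbol $<$ always refers to these numbers.

A *side vector* $x\in\{0,1\}^m$ defines an axis $A_x$. Start with candidate 1. For $z=2,\dots,m$, add $z$ at the left end if $x_z=0$ and at the right end if $x_z=1$.

**Lemma 4.1.** *The vote $g[C']$ is single-peaked with respect to an axis $A'$ on $C'$ if and only if $A'=A_x[C']$ for some $x$. Among candidates $a<b<c$, the middle one on $A_x$ is $b$ if $x_b=x_c$, and $a$ otherwise.*

*Proof.* The vote $g[C']$ is single-peaked exactly if each candidate of $C'$ lies to the left of all smaller candidates of $C'$ or to the right of all of them. On $A_x$, candidate $z$ lies to the left of all smaller candidates if $x_z=0$, and to their right otherwise. Both statements follow. ∎

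**Definition 4.2.** A *triple of* $S\subseteq C$ is a triple $(a,b,c)$ with $a<b<c$ such that $S$ contains $c$ and exactly one of $a,b$. Its *equation* is

$$x_b\oplus x_c=\mathbf 1_S(b)\oplus\mathbf 1_S(c).$$

**Lemma 4.3.** *A set $S$ is an interval of $A_x$ outside $D$ if and only if $x$ satisfies the equations of all triples of $S$ that avoid $D$.*

*Proof.* The interval condition fails exactly if, among some $a<b<c$ outside $D$, the middle candidate on $A_x$ is not in $S$ while the other two are. By Lemma 4.1 this happens in two cases:

- $a,c\in S$, $b\notin S$, and $x_b=x_c$;
- $b,c\in S$, $a\notin S$, and $x_b\ne x_c$.

These are precisely the triples of $S$ whose equation is violated. ∎

**Lemma 4.4.** *If $(a,b,c)$ is a triple of $S$ and $b<z<c$, then one of $(a,b,z)$, $(a,z,c)$, $(b,z,c)$ is a triple of $S$.*

*Proof.* If $z\in S$, take $(a,b,z)$. Otherwise take $(p,z,c)$, where $p$ is the member of $\{a,b\}\cap S$. ∎

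Put $y_z=x_z\oplus x_{z+1}$. Let $Z(S)$ be the set of all $z$ such that $b\le z<c$ for some triple $(a,b,c)$ of $S$.

**Lemma 4.5.** *The equations of $S$ are together equivalent to the conditions*

$$y_z=\mathbf 1_S(z)\oplus\mathbf 1_S(z+1)\qquad(z\in Z(S)).$$

*Each of these conditions follows from at most three equations of $S$.*

*Proof.* With $w=x\oplus\mathbf 1_S$, the equation of $(a,b,c)$ reads $w_b=w_c$, and the condition for $z$ reads $w_z=w_{z+1}$. The conditions clearly imply the equations.

Conversely, let $b\le z<c$. By Lemma 4.4, each of $z,z+1$ either belongs to $\{b,c\}$ or is tied to $b$ or $c$ by one equation. Together with $w_b=w_c$, this gives $w_z=w_{z+1}$. ∎

We will bound the number of swaps by looking at each prefix separately. Let $\delta(S,A)$ be the minimum of $|S\triangle I|$ over all intervals $I$ of $A$. Two facts will be used repeatedly:

- If $S$ is an interval of $A$ outside $D$, then $\delta(S,A)\le|D|$. To see this, take the smallest interval containing $S\setminus D$.
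- The numbers $\delta(T_j(v),A)$ vanish for $j\in\{0,m\}$ and change by at most one from $j$ to $j+1$.

The last step of the next proof is a variant of the comparison between swap distance and displacement due to Diaconis and Graham (1977).

**Lemma 4.6.** *For every vote $v$ and axis $A$, $\operatorname{sw}(v,A)\le 28\sum_j\delta(T_j(v),A)$.*

*Proof.* Write $T_j=T_j(v)$ and choose a closest interval $I_j$ for each $j\in[m]$. Let $E$ be the sum and $M$ the maximum of the numbers $|T_j\triangle I_j|$. By the second fact above,

$$E\ge M+2\bigl(1+\dots+(M-1)\bigr)=M^2.$$

If $2M<i\le j$, then each of $I_i,I_j$ misses at most $M$ members of $T_i$, so $I_i\cap I_j\neq\emptyset$. Pairwise intersecting intervals have a common point. Hence some candidate $p$ lies in all $I_j$ with $j>2M$. Replace $I_j$ by $\{p\}$ for $j\le2M$. Now all intervals contain $p$, and

$$\sum_j|T_j\triangle I_j|\le E+2M(2M+1)\le7E.$$

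Let $f(z)=1+|\{j\in[m]:z\notin I_j\}|$. The position of $z$ in $v$ is $\rho(z)=1+|\{j\in[m]:z\notin T_j\}|$. Thus the errors $r(z)=|f(z)-\rho(z)|$ sum to at most $7E$.

The function $f$ weakly increases as we move away from $p$ on $A$. Rank the candidates by increasing $f$, breaking ties in favor of candidates closer to $p$. The resulting vote $u$ is single-peaked with respect to $A$.

If $u$ and $v$ disagree on $z,z'$, then $|\rho(z)-\rho(z')|\le r(z)+r(z')$. Charge the pair to a member with the larger error. Candidate $z$ is charged only for candidates within $2r(z)$ positions of it in $v$, hence at most $4r(z)$ times. So there are at most $28E$ disagreements. ∎

## 5. Computational Results

### 5.1 Hardness Results

We first pass to a simpler problem. Let $\pi$ be a permutation of an ordered set, and let $x$ be a side vector on this set. A *conflict* is a pair $b<c$ with $x_b=x_c$ such that $c$ precedes $b$ in $\pi$.

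Let $\operatorname{cost}(\pi,x)$ be the least number of changes to $\pi$ that leave no conflict. Changes are deletions if $X=\mathit{LCD}$ and swaps if $X=\mathit{LS}$. For a list $\Pi$ of permutations of the same set, put

$$\operatorname{opt}(\Pi)=\min_x\max_{\pi\in\Pi}\operatorname{cost}(\pi,x).$$

**Lemma 5.1.** *For fixed $K\ge 1$, a list $\Pi$ can be turned in polynomial time into a profile $\mathcal P$ with $\min(X(\mathcal P),K)=\min(\operatorname{opt}(\Pi),K)$.*

*Proof.* The guide $g$ consists of $K$ consecutive *groups*. Each group consists of $K$ *leaders* followed by a copy of the ordered set. The profile contains $g$. For each group and each $\pi\in\Pi$, it also contains the vote obtained from $g$ by rearranging that group's copy according to $\pi$.

Take an optimal side vector for $\Pi$, use it on every copy, and give the leaders arbitrary sides. Call the result $x$. After at most $\operatorname{opt}(\Pi)$ changes, each vote has no conflict and still ranks candidate 1 first. It is then single-peaked with respect to $A_x$. Hence $X(\mathcal P)\le\operatorname{opt}(\Pi)$.

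Now suppose $X(\mathcal P)<K$. Fix an optimal axis $A$ and an optimal repair of every vote. In some group, the repair of $g$ deletes no candidate and reverses no pair. By Lemma 4.1, $A$ agrees on this group with some $A_x$.

Consider the vote belonging to this group and to $\pi$. Some leader $s$ of the group is neither deleted nor reversed with an element of the copy. If the repaired vote had a conflict $b<c$ in the copy, then $b$ would lie between $s$ and $c$ on $A$ and be ranked below both. Restricting the repair to the copy therefore gives $\operatorname{cost}(\pi,x)\le X(\mathcal P)$ for every $\pi$. ∎

A *$(d,W)$-formula* has variables with values in $[d]$. Each of its clauses is a disjunction of $W$ literals of the form "$\xi\ne i$".

**Theorem 5.2** (Brandts et al., 2021, Theorem 1.2). *Fix $d\ge2$ and $1\le r\le W$ with $r/W<(d-1)/d$. It is NP-hard to distinguish $(d,W)$-formulas that have an assignment satisfying at least $r$ literals of every clause from unsatisfiable ones.*

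We may assume that no variable occurs twice in a clause. To achieve this, make $dW$ copies of each variable, and replace each clause by all its versions with pairwise distinct copies. An assignment satisfying $r$ literals per clause carries over to the copies. Conversely, given a satisfying assignment of the copies, give each original variable a value taken by at least $W$ of its copies. A falsified original clause would then have a falsified version.

**Definition 5.3.** A *$(d,k,K)$-gadget* consists of permutations $\tau_1,\dots,\tau_d,\gamma$ of an ordered set and side vectors $x^1,\dots,x^d$ with the following properties.

1. For all $i$, we have $\operatorname{cost}(\gamma,x^i)\le k$, $\operatorname{cost}(\tau_i,x^i)\le1$, and $\operatorname{cost}(\tau_j,x^i)=0$ for $j\ne i$.
2. If $\operatorname{cost}(\tau_j,x)=0$ for all $j$, then $\operatorname{cost}(\gamma,x)\ge K$.

**Lemma 5.4.** *If $1\le k<K\le dk-1$ and a $(d,k,K)$-gadget for $X$ exists, then $(k,K)$-$X$ Single-Peaked Consistency is NP-hard.*

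*Proof.* We use Theorem 5.2 with $W=dk-1$ and $r=W-k$. Here $r\ge1$, and $r/W<(d-1)/d$ because $k/W>1/d$.

Given a formula, concatenate one copy of the gadget's ordered set for each variable. We call these copies *blocks*. The list $\Pi$ contains the following permutations, each of which leaves all unmentioned blocks unchanged.

- For each variable, one permutation applies $\gamma$ to its block.
- For each clause, one permutation applies $\tau_i$ to the block of $\xi$, for every literal "$\xi\ne i$" of the clause.

By Lemma 5.1, it suffices to establish the gap for $\operatorname{opt}(\Pi)$.

Suppose an assignment $\alpha$ falsifies at most $k$ literals per clause. Use $x^{\alpha(\xi)}$ on the block of $\xi$. Conflicts occur only within blocks, and the blocks can be repaired separately. Property 1 gives $\operatorname{opt}(\Pi)\le k$.

Suppose the formula is unsatisfiable, and let $x$ be any side vector. If on some block all $\tau_i$ have cost zero, then property 2 yields a permutation of cost at least $K$. Otherwise assign to each variable a value $i$ such that $\tau_i$ has a conflict on its block. This assignment falsifies a clause. The permutation of that clause has conflicts in $W$ disjoint blocks, so its cost is at least $W\ge K$. ∎

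The main gadget uses two large sets that $\gamma$ forces onto opposite sides. A chain of small swaps would put them on the same side, so one link of the chain has to break.

**Lemma 5.5.** *Let $q,N\ge1$ and $d=2q+1$. There is a $(d,q,N)$-gadget for LCD and a $(d,q(2N+d),N^2)$-gadget for LS.*

*Proof.* Both gadgets use the ordered set

$$e<a_1<\dots<a_N<c_1<\dots<c_d<b_1<\dots<b_N.$$

Write $c_0=a_N$. For $i\ne2$, the permutation $\tau_i$ swaps $c_{i-1}$ and $c_i$. Further, let

$$\tau_2:\quad a_1\ \dots\ a_N\ \ e\ \ c_2\ c_1\ \ c_3\ \dots\ c_{d-1}\ \ b_1\ \dots\ b_N\ \ c_d,$$

where $c_3\dots c_{d-1}$ is empty if $d=3$. Thus $\tau_2$ reverses exactly the pair $\{c_1,c_2\}$, the pairs $\{e,a_j\}$, and the pairs $\{c_d,b_j\}$.

The vector $x^i$ gives side 0 to all $a_j$, and side 1 to $e$ and all $b_j$. It gives $c_j$ side $j\bmod2$ for $j<i$, and side $(j+1)\bmod2$ for $j\ge i$. In particular, $c_d$ has side 0. Finally, $\gamma$ lists the elements of side 1 under $x^{q+1}$ in increasing order, followed by those of side 0 in increasing order.

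*Property 1.* Among all pairs reversed by some $\tau_j$, only $\{c_{i-1},c_i\}$ has equal sides under $x^i$. This pair is adjacent in $\tau_i$, so one deletion or one swap removes the conflict.

The vectors $x^i$ and $x^{q+1}$ differ on $|i-q-1|\le q$ elements. Deleting these from $\gamma$ leaves no conflict under $x^i$. They can then be reinserted so that both sides stay increasing. This reverses at most $q(2N+d)$ pairs of $\gamma$, since the set has $2N+d+1$ elements.

*Property 2.* Suppose that no $\tau_j$ has a conflict under $x$. All $a_j$ are opposite to $e$, say on side 0. The sides of $c_0,\dots,c_d$ alternate, so $c_d$ has side 1 because $d$ is odd. Hence all $b_j$ have side 0.

But $\gamma$ ranks every $b_j$ before every $a_{j'}$. Removing these $N^2$ conflicts takes at least $N$ deletions or at least $N^2$ swaps. ∎

**Theorem 5.6.** *For $1\le k<K\le2k^2+k-1$, $(k,K)$-LCD Single-Peaked Consistency is NP-hard. In particular, deciding $\mathit{LCD}(\mathcal P)\le k$ is NP-complete for every fixed $k\ge1$.*

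*Proof.* Apply Lemmas 5.4 and 5.5 with $q=k$ and $N=K$. Here $dk-1=2k^2+k-1\ge k+1$. ∎

**Theorem 5.7.** *For $1\le k<K\le\max\{2k-1,\lfloor(k/5)^{1/3}\rfloor^4\}$, $(k,K)$-LS Single-Peaked Consistency is NP-hard. In particular, deciding $\mathit{LS}(\mathcal P)\le k$ is NP-complete for every fixed $k\ge2$.*

*Proof.* For $K\le2k-1$, use the following gadget with $d=2$ on $\{1,2,3\}$:

$$\tau_1=213,\quad\tau_2=312,\quad\gamma=123,\quad x^1=(0,0,1),\quad x^2=(1,0,1).$$

Under $x^1$ the only conflict is the adjacent pair $\{1,2\}$ in $\tau_1$. Under $x^2$ the only conflict is the adjacent pair $\{1,3\}$ in $\tau_2$. Property 2 holds vacuously, because avoiding all conflicts would require three different sides. So Lemma 5.4 applies.

Otherwise $K\le q^4$ for $q=\lfloor(k/5)^{1/3}\rfloor\ge1$. Use Lemma 5.5 with $N=q^2$. Then $q(2N+d)\le5q^3\le k$ and $K\le N^2=q^4\le dk-1$, so Lemma 5.4 applies again. ∎

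In both theorems the ratio $K/k$ can be made arbitrarily large.

**Corollary 5.8.** *Unless P = NP, neither LCD nor LS can be approximated within any constant factor in polynomial time.*

### 5.2 A Polynomial-Time Algorithm for One Swap per Vote

**Theorem 5.9.** *Whether $\mathit{LS}(\mathcal P)\le1$ can be decided in polynomial time.*

*Proof.* Try as the guide each of the $m$ votes within one swap of the first vote. By Lemma 4.1, any suitable axis has the form $A_x$ for one of these guides. By Lemmas 4.3 and 4.5, the statement "$S$ is an interval of $A_x$" is a conjunction $\varphi(S)$ of literals in $y_1,\dots,y_{m-1}$.

Consider a vote $v$ with prefixes $T_j$. Let $T'_j$ be its $j$-th prefix after swapping positions $j$ and $j+1$. This swap changes no other prefix. Therefore $\operatorname{sw}(v,A_x)\le1$ holds exactly if at most one $T_j$ fails to be an interval and, for such a $j$, the set $T'_j$ is an interval. This is expressed by

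$$
\bigwedge_{1\le i<j<m}\bigl(\varphi(T_i)\vee\varphi(T_j)\bigr)\ \wedge\ \bigwedge_{1\le j<m}\bigl(\varphi(T_j)\vee\varphi(T'_j)\bigr).
$$

By distributivity, each disjunction becomes at most $m^2$ clauses with two literals. Taking the conjunction over all votes gives a 2-SAT instance of polynomial size. Every assignment of $y$ arises from a side vector, so this instance is satisfiable exactly if a suitable $A_x$ exists. ∎

### 5.3 Approximation Algorithms

Both matching upper bounds come from one rounding procedure. Fix a guide and a list $\mathcal S$ of subsets of $C$, with repetitions allowed. Give every entry $S$ weights $t_S:C\to\mathbb R_{\ge0}$, and put $\mu_S=\sum_z t_S(z)$. Think of $t_S(z)$ as the extent to which $z$ is an exception for $S$.

Define a multigraph $\Gamma$ on $C$. Each triple $(a,b,c)$ of each $S$ gives an edge between $b$ and $c$. This edge has

- *parity* $\mathbf 1_S(b)\oplus\mathbf 1_S(c)$,
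- *length* $t_S(a)+t_S(b)+t_S(c)$,
- *span* $\{b,b+1,\dots,c\}$.

The parity of a walk is the sum modulo 2 of the parities of its edges. We call the weights *admissible* if every closed walk of odd parity has length at least 1.

**Lemma 5.10.** *If every $S\in\mathcal S$ is an interval of one common axis $A_x$ outside a set $B_S$, then the weights $t_S=\mathbf 1_{B_S}$ are admissible. Moreover, admissibility can be expressed by a linear program of polynomial size.*

*Proof.* An odd closed walk contains an edge whose equation $x$ violates. By Lemma 4.3, its triple meets the corresponding set $B_S$, so the edge has length at least 1.

For the second statement, pass to the graph on $C\times\{0,1\}$ in which an edge $bc$ of parity $\sigma$ joins $(b,i)$ to $(c,i\oplus\sigma)$ for both $i$. Admissibility says that $(z,0)$ and $(z,1)$ have distance at least 1 for every $z$. Equivalently, for every $z$ there is a real function on this graph that is 0 at $(z,0)$, is 1 at $(z,1)$, and changes along each edge by at most its length. These conditions are linear. ∎

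**Lemma 5.11 (Rounding).** *Let the weights be admissible and let $h\ge1$ be an integer. Call $S$ light if $\mu_S\le h/32$. One can compute in polynomial time an axis $A_x$ such that every light $S$ is an interval of $A_x$ outside a set $D_S$. The set $D_S$ is determined by $t_S$ and $h$, and $|D_S|\le224\,h\mu_S$.*

*Proof.* For light $S$, let

$$H_S=\{z:t_S(z)>\tfrac1{32}\},$$

$$D_S=\{z:t_S(z)>\tfrac1{64h}\}\ \cup\ \{z:|z-z'|\le2h\text{ for some }z'\in H_S\}.$$

Then $|H_S|\le32\mu_S\le h$ and $|D_S|\le64h\mu_S+32(4h+1)\mu_S\le224h\mu_S$.

Let $F$ be the set of edges that come from a light $S$ and a triple avoiding $D_S$. We show that their equations have a common solution. It can then be found by Gaussian elimination, and Lemma 4.3 finishes the proof.

Put $\varepsilon=1/16$, and let $\operatorname{dist}$ denote shortest-path distance in the whole multigraph $\Gamma$. If $e\in F$ comes from $S$, call the members of $H_S$ in its span the *holes* of $e$. An edge $e\in F$ with ends $b<c$ has three properties.

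1. Its length is at most $3/(64h)\le\varepsilon/h$.
2. It has at most $h$ holes, and every hole $z$ satisfies $z-b>2h$ and $c-z>2h$.
3. Every other candidate $z$ in its span satisfies $\operatorname{dist}(z,\{b,c\})\le\varepsilon$.

The first two follow from the definitions of $H_S$ and $D_S$. For the third, let $b<z<c$. Lemma 4.4 gives an edge from $z$ to $b$ or $c$ of length at most $1/32+2/(64h)\le\varepsilon$.

**Claim.** *Let $e\in F$ have ends $b<c$. If $z$ lies in the span of $e$ and in the same component of $(C,F)$ as $e$, then $\operatorname{dist}(z,\{b,c\})\le3\varepsilon$.*

By property 3 we may assume that $z$ is a hole of $e$. Follow a simple path in $F$ from $z$ to $b$, and stop at the first vertex $z''$ that is not a hole of $e$. Let $f$ be the last edge used and $z'$ its other end. We have used at most $h$ edges, so both $z'$ and $z''$ are within distance $\varepsilon$ of $z$.

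If $z''$ lies in the span of $e$, then property 3 gives $\operatorname{dist}(z,\{b,c\})\le2\varepsilon$.

Otherwise assume $z''>c$; the case $z''<b$ is symmetric. The candidates $z'+1,\dots,c$ lie in the spans of both $e$ and $f$. There are more than $2h$ of them, because $z'$ is a hole of $e$. Hence one of them is a hole of neither edge. It is within distance $\varepsilon$ of $\{z',z''\}$ and within distance $\varepsilon$ of $\{b,c\}$. This proves the claim.

Now let $z_1<\dots<z_r$ be the vertices of a component of $(C,F)$. By connectivity, for each $i<r$ some edge of the component has both $z_i$ and $z_{i+1}$ in its span. The claim and property 1 give a walk $W_i$ in $\Gamma$ from $z_i$ to $z_{i+1}$ of length at most $7\varepsilon$. Choose $x_{z_1}$ arbitrarily, and let $x_{z_i}\oplus x_{z_{i+1}}$ be the parity of $W_i$.

Consider an edge $e\in F$ with ends $z_p<z_q$. For $p\le i\le q$, the claim gives a walk $U_i$ from $z_p$ to $z_i$ of length at most $4\varepsilon$. We take $U_p$ to be empty and $U_q=e$.

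The closed walk formed by $U_i$, $W_i$, and the reverse of $U_{i+1}$ has length at most $15\varepsilon<1$. By admissibility its parity is even. By induction, $U_i$ has parity $x_{z_p}\oplus x_{z_i}$. For $i=q$ this is the equation of $e$. ∎

**Theorem 5.12.** *Given an election and $k\ge1$, one can in polynomial time either conclude that $\mathit{LCD}(\mathcal P)>k$ or find an axis $A$ with $\operatorname{del}(v,A)=O(k^2)$ for all $v\in\mathcal P$.*

*Proof.* Take the first vote as the guide, and let $\mathcal S$ list all prefixes of all votes. By linear programming, search for admissible weights in which all prefixes of a vote $v$ share one weight function $t_v$ of total weight at most $2k$.

Such weights exist if $\mathit{LCD}(\mathcal P)\le k$. Indeed, let $A^*$ be an optimal axis, $B_v$ the set deleted from $v$, and $B$ the set deleted from the guide. By Lemma 4.1, $A^*$ agrees with some $A_x$ on $C\setminus B$. So every prefix of $v$ is an interval of $A_x$ outside $B\cup B_v$, and Lemma 5.10 applies.

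Given such weights, apply Lemma 5.11 with $h=64k$. All prefixes are light. All prefixes of $v$ receive the same exceptional set, of size at most $224\cdot64k\cdot2k$. Deleting this set makes $v$ single-peaked with respect to the computed axis. ∎

For swaps we can afford a smaller $h$, because a prefix that is not light can be charged to a nearby light prefix.

**Theorem 5.13.** *Given an election and $k\ge1$, one can in time $m^k\cdot\operatorname{poly}(n,m)$ either conclude that $\mathit{LS}(\mathcal P)>k$ or find an axis $A$ with $\operatorname{sw}(v,A)=O(k^{4/3})$ for all $v\in\mathcal P$.*

*Proof.* Try as the guide each of the at most $m^k$ votes within $k$ swaps of the first vote. Again let $\mathcal S$ list all prefixes of all votes. This time every prefix has its own weights. Search for admissible weights with

$$\sum_j\mu_{T_j(v)}\le2k\qquad\text{for all }v\in\mathcal P.$$

Suppose $\mathit{LS}(\mathcal P)\le k$, and let $u_v$ be the repaired version of $v$ on an optimal axis. When the guide is the repaired first vote, this axis has the form $A_x$. The prefix $T_j(v)$ is an interval of it outside $T_j(v)\triangle T_j(u_v)$. Each swap changes one prefix by two elements, so these sets have total size at most $2k$. By Lemma 5.10 the search succeeds.

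Given such weights, let $A$ be the axis obtained from Lemma 5.11 with $h=\lceil k^{1/3}\rceil$. Fix a vote $v$. A light prefix $S$ satisfies

$$\delta(S,A)\le224h\mu_S\le7h^2.$$

The number $L$ of prefixes of $v$ that are not light is at most $64k/h$. Each of them is within $L$ positions of a light or empty prefix, and so has $\delta(S,A)\le7h^2+L$. Consequently,

$$
\sum_j\delta(T_j(v),A)\le448hk+L(7h^2+L)\le896hk+4096\,\frac{k^2}{h^2}=O(k^{4/3}).
$$

Lemma 4.6 completes the proof. ∎

Finally, we avoid the enumeration of guides at the price of a weaker bound. Call a family of sets *realizable* if all its members are intervals of one axis. This can be tested, and the axis found, in polynomial time (Booth & Lueker, 1976).

**Lemma 5.14.** *Let $\mathcal F$ contain a chain $\emptyset=G_0\subsetneq G_1\subsetneq\dots\subsetneq G_r=C$ with $|G_i\setminus G_{i-1}|\le\ell$, and let all other members have more than $\ell$ elements. If every subfamily of at most 30 sets is realizable, then $\mathcal F$ is realizable.*

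*Proof.* Pick $s\in G_1$. A nonempty $S\in\mathcal F$ with $s\notin S$ has more than $\ell$ elements. Hence some chain member $G_S$ meets $S$ without containing it. Whenever $S$ and $G_S$ are intervals, so are $G_S\cup S$ and $G_S\setminus S$.

Let $\mathcal F'$ consist of these derived sets and of all members of $\mathcal F$ that contain $s$. Every set in $\mathcal F'$ contains $s$. As the guide, order the candidates by decreasing number of sets of $\mathcal F'$ containing them, with $s$ first. This order has the following property.

$(*)$ If $b<c$ and a set of $\mathcal F'$ contains $c$ but not $b$, then another one contains $b$ but not $c$. On any axis where both sets are intervals, $b$ and $c$ lie on opposite sides of $s$.

For an arbitrary axis, let $x_z$ record the side of $s$ on which $z$ lies. We check that the equation of a triple $(a,b,c)$ of $S\in\mathcal F$ is forced by at most five members of $\mathcal F$, meaning that it holds on every axis realizing them.

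- Let $s\in S$. If $b\notin S$, apply $(*)$ to $b,c$. If $a\notin S$, apply it to $a,b$ and to $a,c$. This uses $S$ and at most four further members.
- Let $s\notin S$. All of $S$ lies on one side of $s$, which settles the case $b\in S$. Otherwise $a,c\in S$. If $b\in G_S$, apply $(*)$ to $a,b$ and $G_S\setminus S$. If $b\notin G_S$, apply it to $b,c$ and $G_S\cup S$. This uses at most four members.

If $\mathcal F$ is not realizable, then by Lemma 4.3 its equations have no common solution. By Lemma 4.5, two sets prescribe different values for some $y_z$, so at most six equations are already contradictory. The at most 30 sets that force them are not realizable. ∎

**Theorem 5.15.** *Given an election and $k\ge1$, one can in polynomial time either conclude that $\mathit{LS}(\mathcal P)>k$ or find an axis $A$ with $\operatorname{sw}(v,A)=O(k^2)$ for all $v\in\mathcal P$.*

*Proof.* Introduce a nonnegative variable for each prefix $T_j(v)$ with $0<j<m$. Require that the variables of each vote sum to at most $k$. Require also that the variables of each non-realizable family of at most 30 prefixes sum to at least 1. This linear program has polynomial size. If $\mathit{LS}(\mathcal P)\le k$, it is feasible: give value 1 to the prefixes that are not intervals of an optimal axis, and value 0 to the others.

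Given a solution, discard all prefixes of value at least $1/30$. These are at most $30k$ per vote, and every family of at most 30 remaining prefixes is realizable. The remaining prefixes of the first vote form a chain with steps of size at most $\ell=30k+1$. From the other votes, also discard the nonempty prefixes of size at most $\ell$.

By Lemma 5.14, some axis $A$ realizes all remaining prefixes. Each vote has at most $L=60k+1$ discarded prefixes, and hence each of them satisfies $\delta(S,A)\le L$. Lemma 4.6 gives $\operatorname{sw}(v,A)\le28L^2$. ∎

## 6. Conclusions and Open Questions

We have classified both local distances for every fixed budget. With the work cited in Section 1.1, this completes the fixed-$k$ classification of the five problems that Erdélyi et al. proved NP-complete. We have also located the tractability threshold of both gap problems up to constant factors. Table 1 collects the results.

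| | Local Candidate Deletion | Local Swaps |
|---|---|---|
| Exact, $k=1$ | NP-complete (Thm. 5.6) | in P (Thm. 5.9) |
| Exact, fixed $k\ge2$ | NP-complete (Thm. 5.6) | NP-complete (Thm. 5.7) |
| Threshold for $K$, fixed $k$ | $\Theta(k^2)$ (Thms. 5.6, 5.12) | $\Theta(k^{4/3})$ (Thms. 5.7, 5.13) |
| Polynomial-time guarantee, arbitrary $k$ | $O(k^2)$ (Thm. 5.12) | $O(k^2)$ (Thm. 5.15) |

*Table 1: Complexity of the local distances. The thresholds assume P ≠ NP.*

One gap in the exponents remains. The algorithm that attains $O(k^{4/3})$ swaps is polynomial only for fixed $k$, and we do not know whether this guarantee can be reached in polynomial time when $k$ is part of the input.

We have not optimized the constants in the algorithms, and the exact thresholds are open. For example, can $\mathit{LCD}(\mathcal P)\le1$ be distinguished from $\mathit{LCD}(\mathcal P)\ge3$ in polynomial time?
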